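\documentclass[a4paper, 12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{fact*}{Fact}
\newtheorem{customthm}{Theorem}
\newenvironment{numthm}[1]
{\renewcommand\thecustomthm{#1}\customthm}
{\endcustomthm}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lvl}{l}
\newcommand{\LO}{\mathcal{LO}}
\newcommand{\Cone}{\mathcal{C}_1}
\newcommand{\sub}{\subseteq}
\newcommand{\Fr}{Fra\"{i}ss\'{e}}

\title{Meagre orbits of linear orders on a sparse graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_1$ be the generic graph with an acyclic $2$-orientation, an ab initio
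Hrushovski construction. Sullivan proved that every orbit in a minimal
$\Aut(M_1)$-flow of linear orders on $M_1$ is meagre. We give a short,
self-contained proof of this theorem, in which the pigeonhole principle takes
the place of structural Ramsey theory.
\end{abstract}

\maketitle

\section{Introduction}

The correspondence of Kechris, Pestov and Todor\v{c}evi\'{c} \cite{KPT05} shows
that many automorphism groups of countable structures have a metrisable
universal minimal flow. Every minimal flow of such a group has a comeagre orbit
(\cite{Zuc16}, \cite{BMT17}, together with \cite{AKL14}). Evans, Hubi\v{c}ka and
Ne\v{s}et\v{r}il found that sparse graphs behave differently. They considered the
ab initio Hrushovski construction $M_0$ and the $\omega$-categorical
construction $M_F$, for suitable control functions $F$.

\begin{thm*}[{\cite[Theorem 5.2]{EHN19}}]
For $M = M_0, M_F$, every orbit in a minimal $\Aut(M)$-flow of $2$-orientations
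of $M$ is meagre.
\end{thm*}

This led Tsankov to ask whether these groups have any non-trivial metrisable
minimal flow with a comeagre orbit. Sullivan studied the question for $M_1$, the
acyclic variant of $M_0$ introduced by Evans \cite{Eva03}, and ruled out the
subflows of $\LO(M_1)$, the flow of linear orders on $M_1$. Our purpose is to give
a simpler proof of his result, \cite[Theorem 4.1]{Sul25}.

\begin{numthm}{\ref{main}}[Sullivan]
If $Y$ is a minimal subflow of $\LO(M_1)$, then every $\Aut(M_1)$-orbit in $Y$
is meagre in $Y$.
\end{numthm}

The proof in \cite{Sul25} starts from the Ramsey theorem for admissible orders
of \cite{EHN21}. This gives, through \cite{KPT05}, an extremely amenable subgroup
of $\Aut(M_1)$, and so a point of $Y$ fixed by that subgroup. Ordered graphs
which force edge directions are then built by iterated amalgamation and shown to
embed in this point. Finally, the expansion property is used to refute weak
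amalgamation for the class of finite ordered graphs associated with $Y$.

We use none of this machinery. Call a pair $\{x,y\}$ a \emph{base} of a vertex
$v$ if $v$ is the median of five common neighbours of $x$ and $y$. One
pigeonhole argument (Lemma \ref{realise}) shows both that bases can be prescribed
on a finite graph and, with compactness, that in a minimal flow no vertex has two
bases. The theorem then follows by walking from a vertex through successive
bases and asking whether the base we arrive at is an edge. The only facts we
quote are the defining properties of $M_1$.

Several ideas come from earlier work. Detecting the out-edges of a vertex by
placing copies of it on either side in the order is Sullivan's idea
(\cite[Definition 4.5, Lemma 4.6]{Sul25}), and our bases are modelled on his
witness vertices. The terms \emph{level} and \emph{cone} are also taken from
\cite{Sul25}. Extending a finite graph in two incompatible ways is the strategy
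of \cite[Theorem 5.2]{EHN19} and of \cite{Sul25}. Passing to a somewhere dense
orbit of an open subgroup is standard, as in Rosendal's criterion for comeagre
orbits (see \cite{BMT17}). What is new is the elementary proof that bases can be
prescribed and are unique, and the shorter ending that this allows. Like
Sullivan's argument, ours depends on acyclicity, and we make no claim about
$M_0$ or $M_F$.

\section{Background}

\subsection{Oriented graphs}

Subgraphs and embeddings are induced. In an oriented graph, we write $N^+(v)$ for
the set of out-neighbours of $v$. An \emph{acyclic $2$-orientation} of a graph is
an orientation with no directed cycles in which $|N^+(v)| \leq 2$ for all $v$. In
a finite graph with such an orientation, the \emph{level} $\lvl(v)$ is the
greatest length of a directed path starting at $v$. Levels strictly decrease
along directed edges. A \emph{cone} is a class of the equivalence relation
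$N^+(u) = N^+(v)$. All vertices of a cone have the same level.

\subsection{The sparse graph \texorpdfstring{$M_1$}{M1}}

Let $\Cone$ be the class of finite graphs having an acyclic $2$-orientation. For
$A \sub B \in \Cone$, write $A \leq_1 B$ if $B$ has an acyclic $2$-orientation in
which no edge is directed from $A$ to $B \setminus A$. By definition, $M_1$ is
the \Fr{} limit of the amalgamation class $(\Cone, \leq_1)$ (see \cite{Eva03},
\cite{Eva05}, \cite[Section 2.3]{Sul25}). From now on we write $M = M_1$ and
$G = \Aut(M)$.

The graph $M$ is the union of a chain $A_0 \leq_1 A_1 \leq_1 \cdots$ in $\Cone$,
and $A \leq_1 M$ means that $A \leq_1 A_i$ for some $i$. In particular, such an
$A$ is finite and lies in $\Cone$. We use the usual properties of a \Fr{} limit.

\begin{fact*}[{see \cite[Section 2.1]{EHN19}}] \leavevmode
\begin{enumerate}
\item[(F1)] Each finite subset of $M$ lies in some $B \leq_1 M$. If
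$A \leq_1 B \leq_1 M$, then $A \leq_1 M$.
\item[(F2)] If $A \leq_1 M$ and $A \leq_1 B \in \Cone$, then some embedding
$f : B \to M$ fixes $A$ pointwise and has $f(B) \leq_1 M$.
\item[(F3)] If $A, A' \leq_1 M$, then each isomorphism $A \to A'$ extends to an
element of $G$.
\end{enumerate}
\end{fact*}

\subsection{The flow of linear orders}

The set $\LO(M)$ of linear orders on $M$ is a compact subspace of $2^{M^2}$. A
basic open set is given by prescribing the order on a finite set. The group $G$
acts by homeomorphisms: $g{\prec}$ is the order in which $gu$ precedes $gv$ iff
$u \prec v$. A \emph{subflow} is a non-empty closed $G$-invariant subset. It is
\emph{minimal} if it contains no smaller subflow, or equivalently if each of its
orbits is dense in it.

\section{Bases: reading out-edges from a linear order}

\begin{defn}
Let ${\prec} \in \LO(M)$, and let $v, x, y \in M$ with $x \neq y$. We call
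$\{x,y\}$ a \emph{$\prec$-base} of $v$ if there are vertices
\[ u_1 \prec u_2 \prec v \prec u_3 \prec u_4 \]
such that all five are adjacent to both $x$ and $y$. If these five vertices and
$x, y$ can be taken in a set $E$, we say that the base is \emph{witnessed in $E$}.
\end{defn}

For fixed $v, x, y$, having $\{x,y\}$ as a $\prec$-base of $v$ is an open
condition on $\prec$. Also, each $g \in G$ takes the $\prec$-bases of $v$ to the
$g{\prec}$-bases of $gv$.

\begin{lem} \label{realise}
Let $Y$ be a subflow of $\LO(M)$, let $E \leq_1 M$, and fix any acyclic
$2$-orientation of $E$. Then there is ${\prec} \in Y$ such that, for all $v \in E$:
\begin{enumerate}
\item if $|N^+(v)| = 2$, then $N^+(v)$ is a $\prec$-base of $v$;
\item any $\prec$-base of $v$ witnessed in $E$ is equal to $N^+(v)$.
\end{enumerate}
\end{lem}

\begin{proof}
List the cones of $E$ as $Q_1, \dots, Q_r$ in order of non-decreasing level. Let
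$E_j = Q_1 \cup \dots \cup Q_j$, and let $S_j$ be the out-neighbourhood shared by
the vertices of $Q_j$. As levels decrease along directed edges, $Q_j$ contains no
edges, and the set of neighbours in $E_{j-1}$ of each vertex of $Q_j$ is exactly
$S_j$.

Take any ${\prec_0} \in Y$. We define an embedding $f : E \to M$ one cone at a
time, starting from $E_0 = \varnothing$, so that $f(E_j) \leq_1 M$ and, in the
order $\prec_0$:
\begin{enumerate}
\item[(a)] each vertex of $f(Q_j)$ has two vertices below it and two above it
which are adjacent to every vertex of $f(S_j)$;
\item[(b)] no vertex of $f(E_{j-1})$ lies between two vertices of $f(Q_j)$.
\end{enumerate}
Suppose that $A = f(E_{j-1}) \leq_1 M$ is defined. Add to $A$ a set $X$ of
$(|A|+1)(|Q_j|+4)$ new, pairwise non-adjacent vertices, each joined to exactly
the vertices of $f(S_j)$. Directing the new edges out of $X$ shows that
$A \cup X \in \Cone$ and that $A \cup X' \leq_1 A \cup X$ for all $X' \sub X$. By
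(F2), we may assume that $A \cup X \leq_1 M$.

The vertices of $A$ cut $M \setminus A$ into at most $|A|+1$ intervals of
$\prec_0$, so one interval contains $|Q_j|+4$ vertices of $X$. From these
$|Q_j|+4$ vertices discard the two least and the two greatest, and let $f$ map
$Q_j$ bijectively onto the rest. Then (a) and (b) hold, and
$f(E_j) \leq_1 A \cup X \leq_1 M$. This completes the construction.

By (F3), $f$ extends to some $g \in G$. Let ${\prec} = g^{-1}{\prec_0} \in Y$.
Then (a) and (b) hold for $\prec$ with the identity in place of $f$, and (1)
follows from (a).

For (2), let $\{x,y\}$ be a base of $v$ witnessed in $E$ by
$u_1 \prec u_2 \prec v \prec u_3 \prec u_4$, where $\lvl(x) \leq \lvl(y)$. If
$u \in E$ is a common neighbour of $x, y$ and $u \notin N^+(y)$, then
$y \in N^+(u)$, so $\lvl(u) > \lvl(y) \geq \lvl(x)$, and therefore
$N^+(u) = \{x,y\}$. So it suffices to show that $v \notin N^+(y)$.

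Suppose that $v \in N^+(y)$. Then at most one of $u_1, \dots, u_4$ is in
$N^+(y)$, so two of them, say $u$ and $u'$, lie outside $N^+(y)$ and satisfy
$u \prec v \prec u'$. Both have out-neighbourhood $\{x,y\}$, so they lie in the
same cone $Q_j$. But $\lvl(v) < \lvl(y) < \lvl(u)$, so $v \in E_{j-1}$,
contradicting (b).
\end{proof}

\begin{lem} \label{unique}
Let $Y$ be a minimal subflow of $\LO(M)$, and let ${\prec} \in Y$. Then each
vertex has at most one $\prec$-base.
\end{lem}

\begin{proof}
For $E \leq_1 M$, let $Y_E$ be the set of orders in $Y$ for which no vertex has
two distinct bases witnessed in $E$. This set is closed, and it is non-empty by
Lemma \ref{realise}(2). It shrinks as $E$ grows, so $\bigcap_E Y_E$ is non-empty
by (F1) and compactness. The intersection consists of the orders in $Y$ for
which no vertex has two bases, so it is $G$-invariant. By minimality, it is all
of $Y$.
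\end{proof}

\section{Minimal subflows of \texorpdfstring{$\LO(M_1)$}{LO(M1)}}

We can now prove Sullivan's theorem.

\begin{thm} \label{main}
If $Y$ is a minimal subflow of $\LO(M_1)$, then every $\Aut(M_1)$-orbit in $Y$
is meagre in $Y$.
\end{thm}

Fix such a $Y$ for the rest of the section.

\subsection{Attaching strips}

A \emph{$\prec$-walk} of length $n$ is a sequence $v_0, \dots, v_n$ in $M$ in
which each $v_{i+1}$ belongs to a $\prec$-base of $v_i$. Let $P_n(\prec, b)$ be
the statement:
\begin{center}
some $\prec$-walk of length $n$ from $b$ ends at a vertex having a $\prec$-base
which is an edge.
\end{center}
For $g \in G$, the statements $P_n(\prec, b)$ and $P_n(g{\prec}, gb)$ are
equivalent. We show that this statement can be made true, or false, on a whole
finite set at once.

\begin{prop} \label{strips}
Let $B \leq_1 M$ have $n \geq 1$ vertices. There are non-empty open sets
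$W_2, W_3 \sub Y$ such that, for every $b \in B$, the statement $P_n(\prec, b)$
is true for all ${\prec} \in W_2$ and false for all ${\prec} \in W_3$.
\end{prop}

\begin{proof}
Let $d \in \{2,3\}$. A \emph{strip} is an oriented graph with vertices
$z_0, \dots, z_{3n}$ and an edge $z_i \to z_j$ whenever $j - i \in \{1, d\}$. For
$i \leq 3n-3$ we have $N^+(z_i) = \{z_{i+1}, z_{i+d}\}$, and this pair is an edge
iff $d = 2$.

Fix an acyclic $2$-orientation of $B$. For each $b \in B$, add $2 - |N^+(b)|$ new
disjoint strips, each attached by a single edge $b \to z_0$. The resulting graph
$E$ is acyclically $2$-oriented, and every vertex of $B$ has out-degree $2$ in it.
Reversing all the new edges gives another acyclic $2$-orientation, in which no
edge leaves $B$. So $B \leq_1 E$, and by (F2) we may assume that $E \leq_1 M$. We
keep the first orientation.

A directed path of length at most $n$ starting in $B$ either stays in $B$, or
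enters a strip at $z_0$ and ends at some $z_i$ with $i \leq 3(n-1)$. Either way,
its last vertex has out-degree $2$. Hence each $b \in B$ starts a directed path
of length exactly $n$. Any such path has $n+1$ distinct vertices, so it ends in a
strip.

Let $W_d$ be the set of ${\prec} \in Y$ such that $N^+(v)$ is a $\prec$-base of
$v$ for each $v \in E$ of out-degree $2$. This set is open, and it is non-empty
by Lemma \ref{realise}(1). Take ${\prec} \in W_d$ and $b \in B$. By Lemma
\ref{unique}, a vertex $v \in E$ of out-degree $2$ has no $\prec$-base other than
$N^+(v)$. So the $\prec$-walks of length $n$ from $b$ are exactly the directed
paths of length $n$ from $b$ in $E$. There is at least one, and each ends at a
strip vertex $z_i$ whose only base is $\{z_{i+1}, z_{i+d}\}$. Thus
$P_n(\prec, b)$ holds iff $d = 2$.
\end{proof}

\subsection{All orbits are meagre}

\begin{proof}[Proof of Theorem \ref{main}]
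Let ${\prec} \in Y$ and $a \in M$. The stabiliser $G_a$ has countable index in
$G$, so $G{\prec}$ is a countable union of translates of $G_a{\prec}$. It
therefore suffices to show that $G_a{\prec}$ is nowhere dense in $Y$.

Suppose instead that its closure contains a non-empty open set $U \sub Y$. By
minimality the translates of $U$ cover $Y$, and by compactness
$Y = g_1U \cup \dots \cup g_mU$ for some $g_1, \dots, g_m \in G$. Choose
$B \leq_1 M$ containing $g_1a, \dots, g_ma$, and let $n = |B|$. The set
\[ \{\, g{\prec} : g \in G,\ ga \in B \,\} \]
contains each $g_iG_a{\prec}$, so it is dense in $Y$. In particular, it meets
both of the sets $W_2, W_3$ given by Proposition \ref{strips}. So there are
$g, h \in G$ with $P_n(g{\prec}, ga)$ true and $P_n(h{\prec}, ha)$ false. Both
statements are equivalent to $P_n(\prec, a)$, which is a contradiction.
\end{proof}

\end{document}
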